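# Reallocation with Little Slack Requires Exponential Migration

Claude

*Autonomous unpublished manuscript*

## Abstract

In online scheduling with migration, jobs of arbitrary sizes arrive one at a time and are assigned to identical machines. When a job arrives, earlier jobs of total size up to $\beta$ times its own may be moved. It has been known since 2004 that a migration factor $\beta$ exponential in $1/\varepsilon$ keeps the makespan within a factor $1+\varepsilon$ of optimal. This paper shows that exponential migration is necessary.

Every scheduler, even a randomized one with unlimited computation, needs $\beta=2^{\Omega(1/\varepsilon)}$. We give a scheduler with $\beta=2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$, and the bounds meet at $2^{\Theta(1/\varepsilon)}$ when job sizes are within a constant factor of the makespan. If jobs can also depart, the lower bound survives amortization. If they only arrive, amortized migration polynomial in $1/\varepsilon$ suffices.

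## 1 Introduction

Suppose that you load a fleet of identical trucks. Crates reach the dock one at a time, and head office promises that the day's crates would fit even if every truck were slightly smaller. Late in the day, a crate arrives that fits on no truck. You can make room by shifting crates that are already aboard. How many trucks might you have to reopen?

The answer can be bounded in terms of the spare fraction $\varepsilon$ alone, whatever the size of the fleet. The known bound, however, is exponential in $1/\varepsilon$. We show that this is unavoidable. However cleverly the earlier crates were loaded, two more crates can force you to reopen exponentially many trucks.

### Reallocation and Slack

Bender, Farach-Colton, Fekete, Fineman, and Gilbert [2] studied the cost of maintaining a schedule under job insertions and deletions. They call an instance *$\gamma$-underallocated* if it stays feasible when all job sizes are multiplied by $\gamma$. For unit jobs with time windows and a large constant $\gamma$, they obtained $O(\log^* n)$ reallocations per request. They asked what happens when jobs have different sizes, and whether $\gamma$ can be reduced to $1+\varepsilon$.

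This paper studies the two questions together. With arbitrary windows, no bound independent of $n$ exists for any $\gamma<2$ (Section 6). When all jobs share one window, such a bound does exist, and we reach a classical problem.

### Our Problem

Jobs arrive online and must be assigned to $m$ identical machines. After each arrival, the makespan must be at most $1+\varepsilon$ times the optimum for the current jobs. A scheduler has *migration factor* $\beta$ if the arrival of a job of size $p$ moves earlier jobs of total size at most $\beta p$.

Sanders, Sivadasan, and Skutella [12] introduced this problem and achieved $\beta=2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}$, independently of $m$. For the related problem of bin packing, the migration factor was later reduced from exponential to polynomial [8, 9]. To our knowledge, it has remained open whether the same is possible for makespan, and no superpolynomial lower bound was known.

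### Results

We rule out polynomial migration and determine $\log\beta$ up to a logarithmic factor. We also show when amortization helps.

**Theorem 1.** *There is a constant $c>0$ such that the following hold for all sufficiently small $\varepsilon>0$.*

- **(a)** *On $m\ge6$ machines, every $(1+\varepsilon)$-competitive scheduler has migration factor $\Omega(\min\{m,2^{c/\varepsilon}\})$. This holds for randomized schedulers, and even if every job has size at least $1/8$ of the optimal makespan.*
- **(b)** *If jobs may also be deleted, the same lower bound holds for the amortized migration factor.*
- **(c)** *For insertions, there is a deterministic $(1+\varepsilon)$-competitive scheduler with migration factor $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$. The factor is $2^{O(1/\varepsilon)}$ if every job has size at least a constant fraction of the optimal makespan.*
- **(d)** *For insertions, there is a deterministic $(1+\varepsilon)$-competitive scheduler with amortized migration factor $O(\varepsilon^{-5}\log^6\varepsilon^{-1})$.*

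Parts (a)–(c) also hold for $(1+\varepsilon)$-underallocated requests with a common window. In that setting, the scheduler of part (c) handles deletions too.

Section 3 proves (a) and (b), Section 4 proves (c), and Section 5 proves (d).

The main idea is in Section 3. It is easy to describe a chain of constraints along which a disturbance doubles repeatedly. The difficulty is to enforce a chain of length $h$ using only integer job sizes $O(h)$, so that a slack of $\varepsilon=\Theta(1/h)$ is useless to the scheduler. Many unintended combinations of jobs then fit on a machine. We exclude them by a counting argument over the whole schedule.

### Related Work

Skutella and Verschae [13] gave $(1+\varepsilon)$-competitive schedulers for arrivals and departures whose amortized migration factor is exponential in $1/\varepsilon$. Part (b) shows that this dependence is necessary.

The polynomial-migration algorithm of Jansen and Klein [9] may open additional bins, whereas here the number of machines is fixed. On a single machine with a common window, the cost of changing start times is the memory reallocation problem. For that problem, Jin [10] recently obtained expected overhead polylogarithmic in $1/\varepsilon$.

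The exponential upper bounds rest on the sensitivity theorem of Cook et al. [7]. Berndt, Jansen, and Lassota [5] showed that this theorem is tight for programs formed from a subset of the columns of a bin-packing program. A lower bound on migration must allow the scheduler every column, as well as $\varepsilon$ slack. Chen, Jansen, and Zhang [6] proved a conditional $2^{(1/\varepsilon)^{1-\delta}}$ lower bound on the running time of approximation schemes for makespan. Our bound is unconditional and concerns a different resource.

Three further ideas are borrowed. Using a sum of squares to exclude unwanted additive relations goes back to Behrend [1]. The size grid and parity trick in Section 4 come from Berndt, Deppert, Jansen, and Rohwedder [3]. Section 5 uses a variant of the halving algorithm from online learning [11]. For further background on migration in packing problems, see [4].

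## 2 Migration Model

A request inserts or deletes a job of size $p>0$. A *schedule* assigns each active job to one of $m$ machines. A machine's *load* is the total size of its jobs, and the *makespan* is the largest load. We write $\mathrm{OPT}$ for the smallest possible makespan of the active jobs.

The *migrated volume* of a request is the total size of the previously scheduled jobs that change machines. The *migration factor* is at most $\beta$ if every request for a job of size $p$ migrates volume at most $\beta p$. The *amortized* factor is at most $\beta$ if this inequality holds after summing over any prefix of the requests. For randomized schedulers, makespan and migrated volume are measured in expectation on a fixed sequence. We do not charge for computation.

### Targets

We treat two settings together by means of a nondecreasing *target* $T\ge\mathrm{OPT}$. The scheduler must keep the makespan at most $(1+\varepsilon)T$.

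- In the *makespan setting* with insertions only, $T=\mathrm{OPT}$.
- In the *deadline setting*, $T$ is fixed and all jobs have the window $[0,(1+\varepsilon)T]$. The promise $\mathrm{OPT}\le T$ says exactly that the requests are $(1+\varepsilon)$-underallocated. Here the schedule must always meet the deadline.

### Sensitivity

Both of our schedulers use the following form of the theorem of Cook et al. [7]. We include its short proof.

**Lemma 2.** *Let $A$ be an integer matrix with $R$ rows and $N$ columns, each column of Euclidean norm at most $\kappa$, where $\kappa\ge1$. Let $z,z^*$ be nonnegative integer vectors such that $Az^*-Az$ is a standard unit vector $e$. Then there is a nonnegative integer vector $z'$ with $Az'=Az^*$ and*
$$\|z'-z\|_1\le (N+1)(R+1)\kappa^R .$$

*Proof.* The vector $v=(z^*-z,1)$ lies in the kernel of $[A\mid -e]$. Repeatedly subtract a kernel vector of minimal support that agrees with $v$ in sign, scaled to cancel a coordinate. This writes $v=\sum_i\mu_i g_i$ with at most $N+1$ terms and all $\mu_i>0$. By Cramer's rule and Hadamard's inequality, we may take each $g_i$ to be integral, with at most $R+1$ nonzero entries, each of absolute value at most $\kappa^R$.

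If the last coordinate of $g_i$ is nonzero, then $\mu_i\le1$. For every other $i$, subtract $\lfloor\mu_i\rfloor g_i$ from $v$. The result $v'$ is an integral kernel vector with last coordinate 1, and $\|v'\|_1\le(N+1)(R+1)\kappa^R$. Each coordinate of $v'$ lies between 0 and the corresponding coordinate of $v$. Adding the first $N$ coordinates of $v'$ to $z$ gives $z'$. ∎

## 3 Forcing Exponentially Many Migrations

We build two instances that differ in only two jobs but whose schedules are exponentially far apart.

Each machine will hold one large job, called an *anchor*, and three smaller jobs, called *parts*. Parts have positions on a line, and each part is *light* or *heavy*. A heavy part at either end of the line pushes other heavy parts toward the middle, and the push doubles at every second position. The middle has room for the push from one side only.

### The Instance

Fix an integer $h\ge1$, and let
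$$L=2h,\qquad B=40L,\qquad D=280L .$$
For $0\le r\le L$, let $w_r=2$ if $r$ is even and $w_r=1$ if $r$ is odd. Define $a_L=1$ and $a_{r-1}=w_ra_r$. Then $a_0=a_1=2^h$.

The *positions* are the integers $-L,\dots,L$. For $i\ne0$, let $i'$ be the neighboring position that is closer to 0. The job sizes are as follows.

| Job | Size |
|---|---|
| light part at position $i$ | $B+5i$ |
| heavy part at position $i$ | $B+5i+w_{\lvert i\rvert}$ |
| $i$-anchor, for $i\neq0$ | $D-3B-5(i+2i')-2w_{\lvert i\rvert-1}$ |

We call $w_{|i|}$ the *surcharge* of a heavy part at position $i$. The set $J$ of *common jobs* consists of:

- $a_{|i|}$ $i$-anchors, for each $i\ne0$;
- $a_{|i|}$ light parts and $2a_{|i|+1}$ heavy parts at position $i$, for $0<|i|<L$;
- $2^h$ light parts and $3\cdot2^h$ heavy parts at position 0.

The instance $J_+$ adds a heavy part at position $L$ and a light part at position $-L$. The instance $J_-$ adds a light part at $L$ and a heavy part at $-L$. There is one machine per anchor, so the number of machines is $2\sum_{r=1}^L a_r=6(2^h-1)$.

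Every part has size between $35L=D/8$ and $46L<D/4$. Every anchor has size at least $D-135L>D/2$. Call a schedule *good* if its makespan is at most $D$.

Call a machine *regular* if it holds an $i$-anchor, one part at position $i$, and two parts at position $i'$. The part at $i$ is its *outer* part, and the other two are its *inner* parts. A regular machine has load at most $D$ exactly when its surcharges total at most $2w_{r-1}$, where $r=|i|$. For both parities of $r$, this condition says that
$$\text{the number of heavy inner parts is at most }\begin{cases}2&\text{if the outer part is light,}\\ 2-w_r&\text{if the outer part is heavy.}\end{cases}\tag{1}$$

**Lemma 3.** *Each of $J_+$ and $J_-$ has a good schedule in which all machines are regular.*

*Proof.* Consider $J_+$. For $i<0$, give each $i$-anchor a light outer part and two heavy inner parts. For $i=r>0$, give each $r$-anchor a heavy outer part, $2-w_r$ heavy inner parts, and $w_r$ light inner parts. Condition (1) holds on every machine. It remains to count the parts used.

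For $2\le r\le L$, position $r-1$ supplies $w_ra_r=a_{r-1}$ light parts and $(2-w_r)a_r+a_{r-1}=2a_r$ heavy parts. Position $-(r-1)$ also supplies $a_{r-1}$ light parts and $2a_r$ heavy parts. Position 0 supplies $a_1$ light parts and $a_1+2a_1$ heavy parts. Position $L$ supplies one heavy part, and position $-L$ supplies one light part. These are exactly the parts of $J_+$.

For $J_-$, exchange the roles of the two sides. ∎

### Every Good Schedule Is Regular

An anchor fits together with many irregular triples of parts. None of these triples can be used in a good schedule of the whole instance.

**Lemma 4.** *In every good schedule of $J_+$ or $J_-$, all machines are regular.*

*Proof.* Anchors are larger than $D/2$, so every machine holds exactly one. The space beside an anchor is at most $135L$, while four parts need at least $140L$. By Lemma 3, there are three times as many parts as anchors. Hence every machine holds exactly three parts.

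Suppose that an $i$-anchor shares a machine with parts at positions $j_1,j_2,j_3$. The load bound gives $5(j_1+j_2+j_3)\le5(i+2i')+4$, and so
$$j_1+j_2+j_3\le i+2i'.$$
By Lemma 3, the two sides have the same total over all machines. Thus equality holds on every machine.

Among integer triples with a given sum, the sum of squares is minimized only when the entries differ by at most 1. Therefore
$$j_1^2+j_2^2+j_3^2\ge i^2+2(i')^2,$$
with equality only for the multiset $\{i,i',i'\}$. Again the two sides have the same total over all machines, by Lemma 3. So equality holds on every machine. ∎

### The Push Doubles

**Lemma 5.** *Let $S_+$ and $S_-$ be good schedules of $J_+$ and $J_-$. At least $2^h$ common jobs are on different machines in $S_+$ and $S_-$.*

*Proof.* In a good schedule, let $x_i$ be the number of $i$-anchors whose outer part is heavy. This is well defined by Lemma 4.

Let $2\le r\le L$. There are $2a_r$ heavy parts at position $r-1$. By (1), at most $2a_r-w_rx_r$ of them are inner parts. The rest are outer parts, so
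$$x_{r-1}\ge w_rx_r .$$
In the same way, $x_{-(r-1)}\ge w_rx_{-r}$.

All heavy parts at position 0 are inner parts. Hence (1) gives $3\cdot2^h\le(2a_1-x_1)+(2a_1-x_{-1})$, that is,
$$x_1+x_{-1}\le2^h .$$

In $S_+$ we have $x_L=1$, and therefore $x_1\ge a_1=2^h$. In $S_-$ we have $x_{-L}=1$, and therefore $x_{-1}\ge2^h$ and $x_1=0$.

So $S_+$ contains $2^h$ disjoint pairs of jobs that share a machine, each pair consisting of a 1-anchor and a heavy part at position 1. No such pair shares a machine in $S_-$. At least one job of each pair is on a different machine in the two schedules. ∎

### Wrapping Up

*Proof of Theorem 1(a) and (b).* Choose the largest $h$ such that $D=560h\le1/(4\varepsilon)$ and $6(2^h-1)\le m$. Then $2^h=\Omega(\min\{m,2^{1/(2240\varepsilon)}\})$. Add one common job of size $D$ for each surplus machine. In a good schedule these jobs sit alone, so Lemma 5 still applies.

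On either instance, $\mathrm{OPT}\le D$, and all loads are integers. A schedule that is not good therefore exceeds $\mathrm{OPT}$ by at least 1. The expected excess is at most $\varepsilon D\le1/4$, so the scheduler's schedule is good with probability at least $3/4$. In the deadline setting with $T=D$, it is always good.

For (a), insert the common jobs. From the resulting state, consider both continuations, to $J_+$ and to $J_-$. With probability at least $1/2$, both end in good schedules. In that event, Lemma 5 shows that the two continuations together migrate at least $2^h$ jobs, each of size at least $D/8$. Thus one of the four insertions migrates expected volume at least $2^hD/64$. The inserted job has size at most $D/4$, so the migration factor is at least $2^{h-4}$.

For (b), switch repeatedly between $J_+$ and $J_-$. Each switch consists of four requests of total size at most $D$, and it migrates expected volume at least $2^hD/16$. As the number of switches grows, the cost of inserting the common jobs becomes negligible, and the amortized factor is at least $2^{h-4}$. ∎

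The same proof bounds the *number* of migrated jobs, which is the migration cost used in [2].

## 4 Reallocating with Bundles

The usual integer program for this problem has one column for each way of filling a machine. Such columns have large norms, which weakens Lemma 2. We instead describe each machine by a binary tree, so that every column has constant norm.

### Rounding and Bundling

Fix an integer $q\ge16$. The *grid* consists of the numbers $u2^j$, where $u$ and $j$ are integers and $q\le u<2q$. The grid numbers with a given $j$ form an *octave*. Let $\langle x\rangle$ be the smallest grid number that is at least $x$. Then $\langle x\rangle\le(1+1/q)x$.

A *bundle* is a binary tree whose leaves are jobs. A job of size $p$ has label $\langle p\rangle$. An internal node, called a *join*, has label $\langle a+b\rangle$, where $a$ and $b$ are the labels of its children. The label of a bundle is the label of its root, and it is at least the total size of the jobs.

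**Lemma 6.** *There is an absolute constant $C\ge16$ such that every nonempty set of jobs of total size $P$ forms a bundle with label at most $(1+C/q)P$.*

*Proof.* Begin with one bundle per job. If two bundles have labels $u2^j$ and $v2^j$ in the same octave with $u\equiv v\pmod2$, join them. Their sum $\frac{u+v}2\,2^{j+1}$ is on the grid, so there is no rounding error.

When no such pair remains, each octave contains at most two labels. List the labels as $x_0\ge x_1\ge\cdots$. Their sum $X$ is at most $(1+1/q)P$, and $x_{s+4}\le x_s/2$.

Now join the bundles in a chain, starting from the smallest. The label $x_s$ passes through at most $s+1$ roundings. So the final label is at most
$$\sum_s x_s(1+1/q)^{s+1}\le X+\frac{x_0}{q}\sum_{s\ge0}(s+1)(1+1/q)^s\,2^{-\lfloor s/4\rfloor}.$$
The series is bounded by an absolute constant because $(17/16)^4<2$. Since $x_0\le X$, the lemma follows. ∎

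### The Scheduler

Let $q=\lceil C/\varepsilon\rceil$ and $\lambda=(1+\varepsilon)T$. A job is *large* if its size exceeds $\varepsilon T$, and *small* otherwise.

**Invariant 7.** *Every machine has load at most $\lambda$. Its large jobs, if there are any, form a bundle with label at most $\lambda$.*

Removing a leaf from a bundle, and replacing its parent by its sibling, increases no label. So the invariant survives deletions. It also survives increases of $T$, which may turn large jobs into small ones.

A small job is placed on a least loaded machine. That machine has load at most $T$ beforehand, so the invariant is preserved without migration. Large jobs are handled by the next lemma.

Let $d$ be the number of grid numbers that lie between the smallest size of a large job and $\lambda$. Then $d=O(\varepsilon^{-1}\log\varepsilon^{-1})$. If all jobs have size $\Omega(T)$, then $d=O(1/\varepsilon)$.

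**Lemma 8.** *When a large job arrives, there is a set of $2^{O(d)}$ machines whose large jobs, together with the new job, can be rearranged on those machines into bundles with labels at most $\lambda$.*

*Proof.* Form a matrix $A$ with one row for each of the $d$ labels and one additional row $*$. It has the following columns:

- $e_a+e_b-e_{\langle a+b\rangle}$, for a join of labels $a$ and $b$ with $\langle a+b\rangle\le\lambda$;
- $e_a+e_*$, for a machine holding a bundle with label $a$;
- $e_*$, for a machine holding no large job.

Suppose that the large jobs are arranged in bundles on the machines, and let $z$ count the joins and machines of each kind. Then $(Az)_*$ is the number of machines, and $(Az)_a$ is the number of jobs with label $a$.

Conversely, every nonnegative integer solution of these equations describes an arrangement. Row $a$ says that the number of jobs and joins with label $a$ equals the number of places that require label $a$. Match them arbitrarily. Labels strictly increase from child to parent, so the result is a forest of bundles whose roots are assigned to machines.

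Let $z$ describe the current arrangement. Since $\mathrm{OPT}\le T$, Lemma 6 gives an arrangement $z^*$ that includes the new job. The matrix has $d+1$ rows and $O(d^2)$ columns, each of norm at most $\sqrt5$. By Lemma 2, there is a solution $z'\geq 0$ with $Az'=Az^*$ and $\|z'-z\|_1=2^{O(d)}$.

For each column $k$ with $z_k>z'_k$, mark $z_k-z'_k$ current joins or machines of that kind. Call a machine *touched* if it is marked or its bundle contains a marked join. There are $2^{O(d)}$ touched machines.

Let $y$ count the joins and machines in the untouched portion of the arrangement. Then $y\le z'$. The vector $z'-y$ solves the equations for the touched machines, their large jobs, and the new job. It therefore describes the required rearrangement. ∎*Proof of Theorem 1(c).* On each insertion, first update $T$. If the new job is large, remove the small jobs from the machines given by Lemma 8 and rearrange their large jobs. Then put each removed small job on a least loaded machine. This restores Invariant 7.

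Only jobs from $2^{O(d)}$ machines move, so the migrated volume is $2^{O(d)}\lambda$. The new job has size greater than $\varepsilon T$, and $d=\Omega(1/\varepsilon)$. Hence the migration factor is $2^{O(d)}$. In the deadline setting, deletions require no migration. ∎

The two constructions also give a tight bound when there is no slack.

**Observation 9.** *Suppose that job sizes are integers, all jobs have the window $[0,D]$, and the instance is always feasible. The optimal worst-case number of migrations per request, over all $m$, is $2^{\Theta(D)}$.*

*Proof.* For the lower bound, use Section 3 with $h=\lfloor D/560\rfloor$, and enlarge every anchor by $D-560h$. For the upper bound, treat every job as large and use the labels $1,\dots,D$ with exact addition. Lemma 8 then touches $2^{O(D)}$ machines, each holding at most $D$ jobs. ∎

## 5 Reallocating with Amortization

The instance of Section 3 spends exponentially many insertions to prepare one expensive request. We now show that, without deletions, expensive requests must be rare. The scheduler reserves room for future jobs and rebuilds when a reservation runs out. It chooses the reservations so that few rebuilds are needed.

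### Phases and Plans

Use the grid of Section 4 with $q=\lceil16/\varepsilon\rceil$. In this section, let $T=\langle\mathrm{OPT}\rangle$ and $\lambda=(1+1/q)T$. Then $\lambda\le(1+\varepsilon)\mathrm{OPT}$. A *phase* is a maximal period during which $T$ is constant.

Fix a phase. A job of size $p$ is now called *large* if $p>T/q$, and its *type* is $\langle p\rangle$. There are $d=O(q\log q)$ types. Let $b_a$ be the current number of jobs of type $a$.

A *configuration* is a multiset of types, called *slots*, with sum at most $\lambda$. It has at most $q$ slots. A vector of counts is *packable* if some $m$ configurations provide at least that many slots of each type. The vector $b$ is always packable, as we see by rounding an optimal schedule.

A *plan* gives each machine a configuration and puts each large job in its own slot of the right type. Unused slots are *vacancies*.

**Lemma 10.** *There is a number $G=2^{O(d\log q)}$ with the following property. Given a plan for $b$, and a new job of type $a$ with $b+e_a$ packable, there is a plan for $b+e_a$ that moves at most $qG$ jobs and loses at most $G$ vacancies of each type.*

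*Proof.* Let $z_K$ count the machines with configuration $K$, viewed as a vector of slot counts, and let $u$ count the vacancies. Then
$$\sum_K z_KK-u=b,\qquad \sum_Kz_K=m .$$
This system has $d+1$ rows and at most $(q+1)^d+d$ columns, each of norm at most $q+1$. It has a nonnegative integer solution with $b+e_a$ in place of $b$.

Lemma 2 gives such a solution within distance $G=2^{O(d\log q)}$ of $(z,u)$. At most $G$ machines change configuration. Jobs on the other machines keep their slots. The at most $qG$ displaced jobs and the new job take free slots. ∎

We say that Lemma 10 *squeezes in* the new job. A phase is divided into *epochs*, each of which begins by building a plan from scratch. Let $H=10q^2d^2G$. We choose plans in one of two ways, depending on $m$.

### Few Machines

**Lemma 11.** *If $m<H^{d+1}$, plans can be chosen so that a phase has $O(d^3\log H)$ epochs and no large job moves within an epoch.*

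*Proof.* Let $F$ be the set of packable vectors $f\ge b$. This set is always nonempty, and it has at most $(qm+1)^d$ elements.

Call $f\in F$ *low in type $a$* if fewer than $|F|/d$ vectors $f'\in F$ have $f'_a\le f_a$. Fewer than $|F|/d$ vectors are low in any given type. So some $f\in F$ is low in no type. Build a plan with exactly $f_a$ slots of each type $a$.

Arriving large jobs fill vacancies. The epoch ends when a job of some type $a$ finds none. At that point $b_a>f_a$, so at least a $1/d$ fraction of $F$ has been eliminated. The number of epochs is at most $1+d^2\ln(qm+1)=O(d^3\log H)$. ∎

### Many Machines

**Lemma 12.** *If $m\ge H^{d+1}$, plans can be chosen so that a phase has $O(d^3\log H)$ epochs. The large jobs moved within an epoch, after its plan is built, have total size at most that of the large jobs present at its start.*

*Proof.* Let $R_a$ be the largest integer $t$ such that $b+te_a$ is packable. We have $R_a\le qm$. During the phase, $R_a$ never increases, and each arrival of type $a$ decreases it by 1.

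Consider the values $R_a$ at the start of an epoch. Since there are only $d$ of them, we can choose $\theta\in\{m/H,\dots,m/H^{d+1}\}$ such that none lies in $(\theta,H\theta]$. Note that $\theta\ge1$. Call type $a$ *scarce* if $R_a\le\theta$, and *roomy* if $R_a>H\theta$.

*Building the plan.* Average the $d$ packings of the vectors $b+R_ae_a$. This gives a fractional packing on $m$ machines with $b_a+R_a/d$ slots of each type $a$. Take a basic solution of these $d+1$ equations, which uses at most $d+1$ configurations. Round its values down and fill up with empty configurations.

At most $q(d+1)$ slots are lost. So at most $q(d+1)$ current jobs have no slot, and type $a$ has at least $R_a/d-q(d+1)$ vacancies. Squeeze in the jobs that have no slot, one at a time.

*Running the epoch.* Jobs of scarce types are squeezed in. At most $d\theta$ of them can arrive in the rest of the phase. Jobs of roomy types fill vacancies, and the epoch ends when such a job finds none.

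*Counting epochs.* The number of vacancies of any one type lost to rounding and squeezing is at most
$$q(d+1)(G+1)+d\theta G\le5qdG\theta\le\frac{H\theta}{2d}.$$
For a roomy type $a$, this is less than $R_a/(2d)$. If type $a$ ends the epoch, then more than $R_a/(2d)$ jobs of that type have arrived. So $R_a$ has fallen to at most $1-1/(2d)$ times its value at the start of the epoch.

A roomy type has $R_a>m/H^d$. Hence each type ends at most $1+2d\ln(qH^d)$ epochs, for a total of $O(d^3\log H)$.

*Cost within an epoch.* Large jobs move only if some type $a$ is scarce. If there are $n$ large jobs, placing each on its own machine shows that $R_a\ge m-n$. So $n\ge m-\theta\ge m/2$, and the large jobs have total size at least $mT/(2q)$. The squeezes move volume at most $d\theta\cdot qG\cdot T\le mT/(2q)$. ∎

### Wrapping Up

*Proof of Theorem 1(d).* Place the large jobs according to the plans. If a machine's load then exceeds $\lambda$, remove small jobs from it until its load is at most $\lambda$. This is possible because its large jobs total at most $\lambda$.

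A machine that has just received large jobs of total size $v>T/q$ loses small jobs of total size at most $v+T/q\le2v$. Put each removed or newly arrived small job on a least loaded machine. That machine's load becomes at most $\mathrm{OPT}+T/q\le\lambda$. So the makespan is always at most $\lambda$, and it suffices to bound the movement of large jobs.

Let $V$ be the total size of the jobs that have been large so far in a given phase. By Lemmas 11 and 12, the phase has $O(d^3\log H)=O(d^4\log q)$ epochs. Each epoch moves large jobs of total size at most $2V$.

A job of size $p$ is large only while $p\le T<qp$. Since $T$ increases along the grid, this covers $O(q\log q)$ phases. The amortized migration factor is therefore
$$O(d^4\log q\cdot q\log q)=O(\varepsilon^{-5}\log^6\varepsilon^{-1}).\qquad∎$$

## 6 What Happens with Arbitrary Windows?

This section explains the restriction to a common window. Suppose that each job has its own window and must run without preemption. Then slack below 2 cannot prevent long cascades, even with two job sizes on one machine. The proof adapts the chain that Bender et al. [2] use for instances without slack.

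**Lemma 13.** *For every $k\ge4$ and every $n$, there is a $(2-3/k)$-underallocated request sequence on one machine, with job sizes 1 and $k$ and with $O(n)$ active jobs, on which every scheduler reschedules $\Omega(n)$ jobs per request on average.*

*Proof.* Let $P=2k-1$. For $0\le i\le n+1$, insert a unit job, called *post $i$*, with window $[iP,iP+2]$. For $0\le i\le n$, call the interval $[iP+2,(i+1)P]$ *gap $i$*. Consecutive posts leave at most $P$ units of time between them, so at most one job of size $k$ fits there.

For $1\le j\le n$, insert a job $j$ of size $k$ with window $[(j-1)P+2,(j+1)P]$, which covers gaps $j-1$ and $j$. Then repeatedly insert and delete one more job of size $k$, whose window alternates between gap 0 and gap $n$.

Each gap has length $(2-3/k)k$, and each post's window has length 2. So the sequence is $(2-3/k)$-underallocated.

When the extra job is in gap 0, every job $j$ must run after post $j$. When it is in gap $n$, every job $j$ must run before post $j$. Thus each alternation reschedules $n$ jobs. ∎

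## 7 Conclusions and Open Questions

A small amount of slack makes the cost of migration independent of the number of machines, but that cost is exponential in $1/\varepsilon$. Amortization removes the exponential when jobs only arrive, and fails to remove it when they can also depart.

For unrestricted job sizes, a factor of $\log(1/\varepsilon)$ remains between the exponents in parts (a) and (c) of Theorem 1. It comes from jobs much smaller than the makespan. Is the migration factor always $2^{\Theta(1/\varepsilon)}$?

We have not tried to optimize the polynomial in part (d). What is the best amortized migration factor for insertions?

Finally, Lemma 13 rules out slack below 2 for arbitrary windows, but says nothing about larger slack. Bender et al. ask whether jobs of size at most $k$ admit $O(k)$ reallocations per request when $\gamma$ is a large constant. We leave that question open. If the answer is yes, does every $\gamma>2$ suffice?
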